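\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title{Building a Van Douwen family from $\aleph_1$ compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\restrict}{\mathord{\upharpoonright}}
\newcommand{\BS}{\omega^{\omega}}
\newcommand{\cube}{[\omega]^{\omega}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ac}{\mathfrak{a}_{closed}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\non}{non}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Raghavan and Shelah that, when $\fd = \aleph_1$, some Van Douwen MAD family is a union of $\aleph_1$ compact subsets of $\BS$. Each compact set is defined outright from the earlier ones, and Ramsey's theorem for pairs takes the place of ordinal ranks.
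\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}
Two infinite sets are called \emph{almost disjoint}, or \emph{a.d.}, when their intersection is finite. A \emph{MAD family} on a countable set $X$ is an infinite family of pairwise a.d.\ infinite subsets of $X$ that is maximal among such families. We identify functions with their graphs, so $g, h \in \BS$ are a.d.\ exactly when $g(n) \neq h(n)$ for all large $n$.

By a \emph{partial function} we mean a function from a subset of $\omega$ into $\omega$. A family of pairwise a.d.\ members of $\BS$ is a \emph{Van Douwen MAD family} if every infinite partial function has infinite intersection with one of its members. Together with the columns $\{n\} \times \omega$, such a family forms a MAD family on $\omega \times \omega$. Raghavan~\cite{vmad} constructed one in ZFC.

Write $g <^* h$ if $g(n) < h(n)$ for all large $n$. As usual, $\fb$ and $\fd$ denote the least sizes of an unbounded and of a cofinal (dominating) subset of $(\BS, <^*)$, and $\fa$ denotes the least size of a MAD family. Shelah~\cite{sh700} proved that $\aleph_2 = \fd < \fa$ is consistent. Roitman's question whether $\fd = \aleph_1$ implies $\fa = \aleph_1$ led Raghavan and Shelah to the following result. The purpose of this note is to prove it more simply.

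\begin{Theorem}[Raghavan and Shelah~\cite{RS}] \label{thm:main}
If $\fd = \aleph_1$, then some Van Douwen MAD family is the union of $\aleph_1$ compact subsets of $\BS$.
\end{Theorem}

The theorem bears on an invariant due to Brendle and Khomskii~\cite{BK}.

\begin{Def}
$\ac$ is the smallest size of a collection of closed subsets of $\cube$ having a MAD family on $\omega$ as its union.
\end{Def}

By Theorem~\ref{thm:main}, $\fd = \aleph_1$ implies $\ac = \aleph_1$. Brendle and Raghavan~\cite{BR} reproved this consequence using special splitting families. Pelayo-G\'omez~\cite{PG} has recently strengthened it to $\fa = \aleph_1$, answering Roitman's question. These results concern families of subsets of $\omega$, and Theorem~\ref{thm:main} has no corresponding strengthening. Indeed, a Van Douwen MAD family has size at least $\non(\mathcal{M})$, the least size of a nonmeager set, and $\fd = \aleph_1 < \non(\mathcal{M})$ in the random model (see \cite{BJ}). So the compact sets cannot in general be taken to be countable.

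The proof in \cite{RS} attaches ordinal rank functions to a partial function that is a.d.\ from the earlier compact sets. It then grows the next tree level by level, labelling its nodes with finite approximations to such rank functions. We use no ranks, labels, or inner recursion. By Ramsey's theorem, such a partial function can be thinned out until it meets each member of a given earlier set \emph{at most once}. It is therefore enough to impose one fixed finite bound on intersections for each earlier set, and this is a closed condition.

The remaining ideas come from earlier work. From \cite{RS} we keep the recursion of length $\omega_1$, the use of intervals on each of which just one node may branch, and the proof of maximality at the stage $M \cap \omega_1$ for a countable model $M$. Closed a.d.\ families obtained from partitions indexed by finite sequences appear in \cite{BK} and \cite{BR}. So does the plan of thinning out a set repeatedly inside a countable model and then diagonalizing. Completing partial functions with fresh values that code initial segments is adapted from \cite{vmad}.

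\section{The construction} \label{sec:proof}
Throughout this section $\{d_\alpha : \alpha < \omega_1\}$ is a dominating family. Our family will be $\bigcup_{\alpha < \omega_1} K_\alpha$, where each $K_\alpha$ is compact and has the following property.

\begin{Def}
A set $K \subset \BS$ is \emph{divergent} if for all $g, h \in K$ and $n \in \omega$,
\[
g(n) = h(n) \implies g \restrict n = h \restrict n.
\]
\end{Def}

Once two members of a divergent set have differed, they never agree again. In particular they are a.d. The next lemma is a form of the familiar fact that an infinite subset of a tree contains an infinite chain or an infinite antichain.

\begin{Lemma} \label{lem:thin}
Let $K$ be compact and divergent, and let $p$ be an infinite partial function that is a.d.\ from every member of $K$. Then there is an infinite $r \subset p$ such that $|r \cap h| \leq 1$ for all $h \in K$.
\end{Lemma}
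\begin{proof}
Color each pair of points of $p$ according to whether some member of $K$ contains both. By Ramsey's theorem there is an infinite homogeneous $r \subset p$. If $r$ is not as required, then any two of its points lie in a common member of $K$. List $r$ as $v_0, v_1, \dotsc$ in increasing order of first coordinates, and choose $h_j \in K$ containing $v_j$. For $i < j$, some $h \in K$ contains both $v_i$ and $v_j$. Since $h$ and $h_j$ share $v_j$, divergence gives $v_i \in h_j$. By compactness, a subsequence of $\langle h_j : j \in \omega \rangle$ converges to a member of $K$. This member contains all of $r$, contrary to the assumption on $p$.
\end{proof}

Fix a list $\langle s_k : k \in \omega \rangle$ of the finite partial functions in which each one appears infinitely often, and let $\#s$ be the least $k$ with $s_k = s$. For each $\alpha < \omega_1$, fix an injection $e_\alpha : \alpha \to \omega$.

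Let $\alpha < \omega_1$, and suppose that compact sets $K_\beta$ have been defined for $\beta < \alpha$. Each of these countably many sets is pointwise bounded by a single function. So we can choose $f_\alpha \in \BS$, with $f_\alpha(n) > n$ for all $n$, such that
\begin{enumerate}
\item[(1)] $h <^* f_\alpha$ whenever $\beta < \alpha$ and $h \in K_\beta \cup \{d_\beta\}$.
\end{enumerate}
Partition $\omega$ into the intervals $I^\alpha_k = [i^\alpha_k, i^\alpha_{k+1})$, where $i^\alpha_0 = 0$ and $i^\alpha_{k+1} = f_\alpha(i^\alpha_k)$. Let $Q_\alpha$ be the set of all partial functions $q$, finite or infinite, such that
\begin{enumerate}
\item[(2)] $q(n) < f_\alpha(n)$ and $q \restrict n = s_k$ whenever $k \in \omega$ and $n \in \dom(q) \cap I^\alpha_k$;
\item[(3)] $|q \cap h| \leq e_\alpha(\beta) + 1$ whenever $\beta < \alpha$ and $h \in K_\beta$.
\end{enumerate}
Here $q \restrict n$ is $q \cap (n \times \omega)$. Extend each $q \in Q_\alpha$ to a total function by setting
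\[
g_q(n) =
\begin{cases}
q(n) & \text{if } n \in \dom(q), \\
f_\alpha(n) + \#(q \restrict n) & \text{otherwise,}
\end{cases}
\]
and put $K_\alpha = \{g_q : q \in Q_\alpha\}$. The next lemma shows that the recursion can continue and that it produces an a.d.\ family.

\begin{Lemma} \label{lem:ad}
$K_\alpha$ is compact and divergent, and each of its members is a.d.\ from every member of $\bigcup_{\beta < \alpha} K_\beta$.
\end{Lemma}
\begin{proof}
The partial functions lying below $f_\alpha$ form the compact space
\[
\prod_{n \in \omega} \{0, \dotsc, f_\alpha(n) - 1, \text{undefined}\}.
\]
Any failure of (2) or (3) is witnessed by finitely many coordinates of $q$, so $Q_\alpha$ is closed in this space. The map $q \mapsto g_q$ is continuous because $q \restrict n$ determines $g_q \restrict n$. Hence $K_\alpha$ is compact.

Suppose that $q, r \in Q_\alpha$ and $g_q(n) = g_r(n)$. If this value is less than $f_\alpha(n)$, then $n \in \dom(q) \cap \dom(r)$, and (2) gives $q \restrict n = r \restrict n$. Otherwise $n$ is in neither domain, so $\#(q \restrict n) = \#(r \restrict n)$, and again $q \restrict n = r \restrict n$. In both cases $g_q \restrict n = g_r \restrict n$. Hence $K_\alpha$ is divergent.

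Finally, let $q \in Q_\alpha$, $\beta < \alpha$, and $h \in K_\beta$. Then $h \cap q$ is finite by (3), and $h \cap (g_q \setminus q)$ is finite by (1).
\end{proof}

\begin{Lemma} \label{lem:max}
Every infinite partial function has infinite intersection with some member of $\bigcup_{\alpha < \omega_1} K_\alpha$.
\end{Lemma}
\begin{proof}
Assume that $p$ is a counterexample. For a large regular $\theta$, take a countable $M \prec H(\theta)$ having $p$, $\langle d_\beta : \beta < \omega_1 \rangle$, and $\langle K_\beta : \beta < \omega_1 \rangle$ as elements, and let $\alpha = M \cap \omega_1$. We first check that every infinite partial function $r \in M$ has the following property.
\begin{enumerate}
\item[$(\ast)$] For all large $k$, there is $n \in \dom(r) \cap I^\alpha_k$ with $r(n) < f_\alpha(n)$.
\end{enumerate}
Define $u_r(i) = n + r(n)$, where $n$ is the least element of $\dom(r)$ with $n \geq i$. As $u_r \in M$, elementarity gives $\beta < \alpha$ with $u_r <^* d_\beta$, so $u_r <^* f_\alpha$ by (1). Thus for large $k$, the least $n \geq i^\alpha_k$ in $\dom(r)$ satisfies
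\[
n \leq u_r(i^\alpha_k) < f_\alpha(i^\alpha_k) = i^\alpha_{k+1}
\quad \text{and} \quad
r(n) \leq u_r(n) < f_\alpha(n).
\]
This proves $(\ast)$.

Next, choose infinite sets $p = p_{-1} \supset p_0 \supset p_1 \supset \dotsb$, each belonging to $M$, as follows. If $j = e_\alpha(\beta)$ for some $\beta < \alpha$, then $K_\beta \in M$, so Lemma~\ref{lem:thin} and elementarity give an infinite $p_j \subset p_{j-1}$ in $M$ such that $|p_j \cap h| \leq 1$ for all $h \in K_\beta$. For any other $j$, let $p_j = p_{j-1}$.

Now pick points $v_j \in p_j$ with increasing first coordinates. Given $v_0, \dotsc, v_{j-1}$, there are arbitrarily large $k$ with $s_k = \{v_0, \dotsc, v_{j-1}\}$. By $(\ast)$, we can choose one for which $I^\alpha_k$ lies above $\dom(s_k)$ and contains some $n \in \dom(p_j)$ with $p_j(n) < f_\alpha(n)$. Let $v_j = \langle n, p_j(n) \rangle$.

The set $q = \{v_j : j \in \omega\}$ is an infinite subset of $p$, and it satisfies (2) by the choice of its points. If $\beta < \alpha$ and $j = e_\alpha(\beta)$, then $q \subset \{v_0, \dotsc, v_{j-1}\} \cup p_j$, so $|q \cap h| \leq j + 1$ for all $h \in K_\beta$. Thus $q$ satisfies (3) as well. But now $g_q \in K_\alpha$ and $q \subset g_q \cap p$, a contradiction.
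\end{proof}

Lemmas~\ref{lem:ad} and~\ref{lem:max} together prove Theorem~\ref{thm:main}.

\section{Remarks and Questions} \label{sec:quest}
The model $M$ in Lemma~\ref{lem:max} is only a convenience. Given a counterexample $p$, use Lemma~\ref{lem:thin} and pseudo-intersections to find infinite sets $r_\beta \subset p$ for $\beta < \omega_1$, decreasing modulo finite sets, such that $r_\beta$ meets each member of $K_\beta$ at most once. Choose $0 < \alpha < \omega_1$ such that for every $\beta < \alpha$ there is $\gamma < \alpha$ with $u_{r_\beta} <^* d_\gamma$. Let $p_j$ be the intersection of $r_0$ and the finitely many $r_\beta$ with $e_\alpha(\beta) \leq j$. Each $p_j$ differs finitely from some $r_\beta$ with $\beta < \alpha$, so it satisfies $(\ast)$. The last two paragraphs of the proof then apply unchanged.

Some hypothesis is needed in Theorem~\ref{thm:main}. If $\fb > \aleph_1$, then any union of $\aleph_1$ compact subsets of $\BS$ has a $<^*$-upper bound, and this bound is a.d.\ from all of its members. So the conclusion implies $\fb = \aleph_1$. It does not follow from $\fb = \aleph_1$, because $\aleph_1 = \fb < \ac$ is consistent by \cite{BR}. Brendle and Khomskii~\cite{BK} asked whether $\ac = \aleph_1$ whenever the splitting number $\fs$ is $\aleph_1$. Since $\fb, \fs \leq \fd$, a positive answer to the following version of their question would extend Theorem~\ref{thm:main}.

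\begin{Question}
Suppose that $\fb = \fs = \aleph_1$. Must some Van Douwen MAD family be a union of $\aleph_1$ compact sets?
\end{Question}

\begin{thebibliography}{9}
\bibitem{BJ}
T.~Bartoszy\'nski and H.~Judah, \emph{Set theory: on the structure of the real line}, A K Peters, Wellesley, MA, 1995.

\bibitem{BK}
J.~Brendle and Y.~Khomskii, \emph{Mad families constructed from perfect almost disjoint families}, J. Symbolic Logic \textbf{78} (2013), no.~4, 1164--1180.

\bibitem{BR}
J.~Brendle and D.~Raghavan, \emph{Bounding, splitting, and almost disjointness}, Ann. Pure Appl. Logic \textbf{165} (2014), no.~2, 631--651. arXiv:1211.5170.

\bibitem{PG}
J.~de~J.~Pelayo-G\'omez, \emph{$\mathfrak{d} = \omega_1$ implies $\mathfrak{a} = \omega_1$}, preprint, 2026. arXiv:2610.00639.

\bibitem{vmad}
D.~Raghavan, \emph{There is a Van Douwen MAD family}, Trans. Amer. Math. Soc. \textbf{362} (2010), no.~11, 5879--5891. arXiv:0711.4400.

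\bibitem{RS}
D.~Raghavan and S.~Shelah, \emph{Comparing the closed almost disjointness and dominating numbers}, Fund. Math. \textbf{217} (2012), no.~1, 73--81. arXiv:1110.6690.

\bibitem{sh700}
S.~Shelah, \emph{Two cardinal invariants of the continuum $(\mathfrak{d} < \mathfrak{a})$ and FS linearly ordered iterated forcing}, Acta Math. \textbf{192} (2004), no.~2, 187--223.
\end{thebibliography}
\end{document}
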